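# The volume of Schatten balls to constant order

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$, and put $\kappa=\frac1\beta-\frac12$. We consider two matrix spaces, with Lebesgue measure normalized by the Hilbert–Schmidt norm.

| space | real dimension $d$ | $\tau$ | $\alpha$ |
|---|---|---|---|
| self-adjoint $n\times n$ matrices | $\beta n(n-1)/2+n$ | $1$ | $0$ |
| all $n\times(n+k)$ matrices, $k\ge0$ fixed | $\beta n(n+k)$ | $2$ | $k-\kappa$ |

For $0<p<\infty$, let $\mathbb B_p$ be the unit ball of the Schatten $p$-(quasi)norm in either space.

### Previous results

The asymptotics of $\operatorname{vol}(\mathbb B_p)^{1/d}$ are due to Saint Raymond [SR], Kabluchko, Prochno and Thäle [KPT], and Dadoun, Fradelizi, Guédon and Zitt [DFGZ].

In the self-adjoint case, Sonnleitner [S] expanded $\log\operatorname{vol}(\mathbb B_p)$ with error $o(n)$ for $p>1$, using work of Leblé and Serfaty [LS]. Dworaczek Guera, Memin and Pain [DMP] did so independently for $p\ge2$.

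More was known in two special situations. For complex self-adjoint matrices, the Hankel determinant asymptotics of Claeys, Krasovsky and Minakov [CKM] give error $o(1)$, with an explicit constant for $p\ge1$; see [S]. For even integers $p$ the potential is a polynomial, and expansions for analytic potentials are available [BG, CG].

The paper [S] leaves three problems open, even at precision $o(n)$: the case $p=1$ for $\beta=1,4$, the range $p<1$ for $\beta=1,4$, and the non-self-adjoint balls. We solve all three. We also reduce the error from $o(n)$ to $o(1)$ for every $p\ge1$, and obtain error $O(1)$ for $p<1$.

### Main theorem

Let
$$v_p=\frac{\sqrt\pi\,\Gamma(p/2)}{\Gamma((p+1)/2)},\qquad f_p(x)=\frac p\pi\int_{|x|}^1\frac{a^{p-1}\,da}{\sqrt{a^2-x^2}}.$$
Thus $f_p$ is the Ullman density and $f_2$ is the semicircle density. Define $a_j=a_j(p)$ by the Fourier expansion
$$\log\frac{f_p(\cos\theta)}{f_2(\cos\theta)}=a_0+\sum_{j\ge1}a_j\cos 2j\theta .$$
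Put
$$c_0=\frac{\tau-1}{4\beta}-\kappa\alpha-\frac{\alpha^2}2,\qquad c_1=\frac1{12\beta}+\frac{5\kappa^2}6 .$$
For $p\ge1$ we will show that $\sum ja_j^2<\infty$, and we set
$$C_p=\frac{\kappa^2}2\sum_{j\ge1}ja_j^2+\kappa(\kappa-\alpha)a_0-c_1\log\frac p2 .$$

**Theorem 1.** For both matrix spaces, all $\beta\in\{1,2,4\}$ and all $0<p<\infty$,
$$
\begin{aligned}
\log\operatorname{vol}(\mathbb B_p)={}&d\,\log\left(\sqrt{\frac{\pi}{\beta\tau}}\;e^{3/4}\Big(\frac{pv_p}{\sqrt e}\Big)^{1/p}n^{-\frac12-\frac1p}\right)
-\beta\Big(\kappa a_0+(\kappa+\alpha)\Big(\frac14+\frac1{2p}\Big)\Big)n\\
&-\log n-\frac12\log\frac{\pi\beta\tau}p-\frac{\beta(\kappa+\alpha)^2}{\tau p}+\frac\beta\tau E_n,
\end{aligned}
$$
where, as $n\to\infty$,
$$
E_n=\begin{cases}
C_p-c_0\log\dfrac{p}{2p-2}+o(1),&p>1,\\[2mm]
C_1-c_0\log\dfrac{\log n}{2}+o(1),&p=1,\\[2mm]
\dfrac{1-p}{p}\Big(\dfrac{\kappa^2(1-p)}2-c_0\Big)\log n+O(1),&0<p<1.
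\end{cases}\tag{1}
$$

**Remarks.**

1. In the self-adjoint case $c_0=0$, so one formula covers all $p\ge1$. The entropy appearing in [S] is $\operatorname{Ent}(f_p)=\log\pi-\frac1p-a_0$; see Section 6.
2. For the nuclear-norm ball of square matrices ($p=1$, $\tau=2$, $k=0$) there is a $\log\log n$ term. Its coefficient is $-\frac3{16}$ over $\mathbb R$ and $\mathbb H$, and $-\frac18$ over $\mathbb C$.
3. For real or quaternionic self-adjoint matrices and $p<1$, the coefficient of $\log n$ is $-1+\frac{(1-p)^2}{8p}$. We do not identify the constant term for $p<1$.
4. For complex self-adjoint matrices and $p\ge1$, the constant term is $\frac5{12}\log p+\frac1{12}\log2-\frac12\log2\pi$. The last summand is missing from the constant $M_p$ in [S]. The exact formula for $p=2$ confirms that it is needed.

We deduce Theorem 1 from a result valid for every $\beta>0$. Take either $\tau=1$ and $b=\alpha=0$, or $\tau=2$, $b\ge0$ and $\alpha=\frac b\beta-\frac12$. Put $N=\tau n$ and
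$$Z[V]=\int_{\mathbb R^n}\prod_{i<j}|x_i^\tau-x_j^\tau|^\beta\prod_i|x_i|^be^{-\frac{\beta N}2V(x_i)}\,dx.\tag{2}$$

**Theorem 2.** For all $\beta,p>0$, with $E_n$ as in (1),
$$\frac\tau\beta\log\frac{Z[v_p|x|^p]}{Z[2x^2]}=\frac34\Big(\frac12-\frac1p\Big)N^2+\Big((\kappa+\alpha)\Big(\frac12-\frac1p\Big)-\kappa a_0\Big)N+E_n .$$

### Method

We smooth $|x|^p$ at scale $s$ and let $s$ run from $\infty$, which is the Gaussian case, down to $0$. Above the particle spacing at the origin, loop equations give the derivative of $\log Z$. Below that spacing an a priori bound suffices. Both steps rest on a local law that is uniform in $s$.

The use of loop equations follows Johansson [J] and Borot and Guionnet [BG]. The local law adapts Ameur's identity for random Lagrange polynomials [A]. We combine it with the classical idea that lower bounds for a polynomial's derivative at its zeros control their distribution [B].

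Throughout, $n$ is large. The constants $c,C$ and those implicit in $\lesssim,\asymp,O$ depend only on $p,\beta,b$. We write $\mu(f)=\int f\,d\mu$.

## 2. Theorem 2 implies Theorem 1

In the rectangular case take $b=\beta(k+1)-1$, so that $\alpha=k-\kappa$. The Weyl integration formulas for eigenvalues and singular values [AGZ, §4.1] state that
$$\int e^{-\frac{\beta N}2v_p\|T\|_p^p}\,dT$$
equals $Z[v_p|x|^p]$ times a factor independent of $p$. By homogeneity this integral is $(\beta Nv_p/2)^{-d/p}\,\Gamma(1+d/p)\operatorname{vol}(\mathbb B_p)$. For $p=2$ it is $(\pi/\beta N)^{d/2}$. Hence
$$\log\operatorname{vol}(\mathbb B_p)=\frac d2\log\frac\pi{\beta N}+\frac dp\log\frac{\beta Nv_p}2-\log\Gamma\Big(1+\frac dp\Big)+\log\frac{Z[v_p|x|^p]}{Z[2x^2]}.$$

In both cases $d=D+\beta(\kappa+\alpha)n$ with $D=\beta\tau n^2/2$. By Stirling's formula, the two middle terms add up to
$$\frac dp\log\frac{epv_p}n-\frac{d-D}p-\frac{\beta(\kappa+\alpha)^2}{\tau p}-\frac12\log\frac{2\pi D}p+O(1/n).$$
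By Theorem 2, the last term is
$$\Big(\frac12-\frac1p\Big)\Big(\frac{3d}2-\frac{d-D}2\Big)-\beta\kappa a_0n+\frac\beta\tau E_n.$$
Adding these expressions proves Theorem 1.

## 3. The smoothed potentials

### Scales

Let $\gamma=\frac12\min(p,1)$, $p_*=\min(p,\frac32)$, and
$$H(x)=1+\int_{\min(x,1)}^1y^{p-2}\,dy .$$
The function $H$ is nonincreasing, and
$$H(x)\lesssim(y/x)^{1-\gamma}H(y)\qquad(0<x\le y).\tag{3}$$
Choose $r>0$ with $NrH(r)=1$. Then $r$ has order $N^{-1/p}$, $(N\log N)^{-1}$ or $N^{-1}$ according as $p<1$, $p=1$ or $p>1$. By (3),
$$NxH(x)\gtrsim(x/r)^\gamma\qquad(x\gtrsim r).\tag{4}$$

Put $\vartheta(x)=x^{p_*-1}/H(x)$ for $x\le1$ and $\vartheta(x)=x^{-2}$ for $x\ge1$. This function is bounded. If $p\ge1$, then $\vartheta(0+)=0$ and $\int_0^1\vartheta(x)^2\,dx/x<\infty$.

### The family

For $0<s<\infty$ define
$$\Psi(y)=\Big(\frac{y+s^2}{1+s^2}\Big)^{p/2-1},\qquad\Phi(y)=y\Psi(y).$$
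We usually suppress the index $s$. A dot denotes $s\,\partial_s$. We have $\Phi(1)=1$ and
$$\Phi'(y)=\frac{py/2+s^2}{y+s^2}\,\Psi(y),\qquad \dot\Psi(y)=\frac{(p-2)s^2(1-y)}{(y+s^2)(1+s^2)}\,\Psi(y).\tag{5}$$

Let $\mu$ be the mixture of the arcsine laws on $[-a,a]$, $0<a\le1$, with mixing measure $d\Phi(a^2)$. Write $y_u(x)=u^2+(1-u^2)x^2$ and
$$h(x)=2\int_0^1\Phi'(y_u(x))\,du,\qquad \ell=\log\frac h2,\qquad q(x)=x\int_0^1\dot\Psi(y_u(x))\,du .$$
The substitution $a^2=y_u(x)$ shows that $\mu$ has density
$$\rho(x)=\tfrac1\pi h(x)\sqrt{1-x^2}\qquad\text{on }[-1,1].$$
Note that $q$ is odd and $q(\pm1)=0$.

Define
$$V(x)=2\int_0^{|x|}\operatorname{arcosh}\frac{|x|}a\,d\Phi(a^2)=2\int_0^1\frac{\Phi(a^2x^2)}{a\sqrt{1-a^2}}\,da .$$
The limiting objects are $V_0=v_p|x|^p$ and $\rho_0=f_p$ at $s=0$, and $V_\infty=2x^2$, $\rho_\infty=f_2$ and $\ell_\infty=0$ at $s=\infty$.

Let
$$g(z)=\int\log|z-x|\,d\mu(x),\qquad G(z)=\int\frac{d\mu(x)}{z-x},\qquad\sigma(z)=\sqrt{z^2-1},$$
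where $\sigma$ is holomorphic off $[-1,1]$ and $\sigma(z)\sim z$ at infinity.

The logarithmic potential of the arcsine law on $[-a,a]$ equals $\log(a/2)$ on that interval and $\log(a/2)+\operatorname{arcosh}(|x|/a)$ elsewhere on $\mathbb R$. So the even function $\zeta=V/2-g+g(0)$ vanishes on $[-1,1]$. For $x>1$,
$$\zeta(x)=\int_1^x\operatorname{arcosh}\frac xa\,d\Phi(a^2)=-\operatorname{arcosh}x+x\sigma(x)\int_0^1\Psi(y_u(x))\,du,$$
by integration by parts and the same substitution. Differentiating the first expression in $x$ and the second in $s$ gives
$$V'/2-G=\zeta'=h\sigma,\qquad\dot\zeta=q\sigma,\qquad\text{and hence}\qquad(q\sigma)'=\dot h\sigma.\tag{6}$$

We have $\zeta\ge0$. By (5), $\Phi(y)\ge y^{\min(p/2,1)}$ for $y\ge1$. Restricting the integral to $a\le3|x|/4$ therefore gives
$$\zeta(x)\gtrsim|x|^{\min(p,2)}\qquad(|x|\ge2).\tag{7}$$

### Analytic estimates

Let $\bar s=\min(s,1)$ and $\langle z\rangle=\bar s+|z|$. For a small fixed $\eta>0$ and $j=0,1,2,3$, put
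$$D_j=\{|\operatorname{Re}z|\le2+j,\ |\operatorname{Im}z|\le j\eta(\bar s+|\operatorname{Re}z|)\},\qquad\Gamma_j=\partial D_j .$$
Thus $D_0=[-2,2]$. We use three elementary facts:

- $|z|\asymp\langle z\rangle$ on $\Gamma_1$ and $\Gamma_2$;
- $|z-v|\gtrsim|z|+|v|$ for $z\in\Gamma_{j+1}$ and $v\in D_j$;
- $D_{j+1}$ contains the disc of radius $c\langle v\rangle$ about each $v\in D_j$.

**Lemma 3.** The functions $h,q,V$ are holomorphic near $D_3$. Uniformly in $s$:

(a) $|h(z)|\asymp H(\langle z\rangle)$ on $D_3$, and $|\ell'(z)|\lesssim1/\langle z\rangle$ on $D_2$.

(b) On $D_3$, $|q(z)/z|+|\dot h(z)|$ is $\lesssim s^2\langle z\rangle^{p_*-3}$ if $s\le1$, and $\lesssim s^{-2}$ if $s\ge1$.

(c) For $s,x\in(0,1]$, $|x\ell'(x)|\lesssim x^2\langle x\rangle^{p_*-3}/H(\langle x\rangle)\lesssim\vartheta(x)$.

(d) $|G(z)|\lesssim H(\langle z\rangle)$ for $z\notin[-1,1]$.

*Proof.* For $z\in D_3$ and $u\in[0,1]$,
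$$y_u(z)+s^2=(1+O(\eta))\,\big(y_u(\operatorname{Re}z)+s^2\big),$$
and likewise for $py_u/2+s^2$. Since $D_3$ is star-shaped, the holomorphy statements follow for small $\eta$.

By (5), $\Phi'(y_u(z))$ is $1+O(\eta)$ times a positive number of order $(u+\langle z\rangle)^{p-2}$. Integration in $u$ gives the bound on $h$, and Cauchy's estimate gives the bound on $\ell'$.

For $s\le1$, (5) also gives
$$s^{-2}\big(|\dot\Psi|+|\dot\Phi'|\big)+|\Phi''|\lesssim(u+\langle z\rangle)^{p_*-4}\qquad\text{at }y=y_u(z).$$
For $s\ge1$ it gives $|\dot\Psi|+|\dot\Phi'|\lesssim s^{-2}$. Integration in $u$ proves (b) and the first inequality of (c). The second inequality follows from (3).

For (d), put $x=|z|$. We may assume $x\le2$. The mixture representation gives
$$|G(z)|\lesssim\int_0^1\frac{a\langle a\rangle^{p-2}\,da}{\sqrt{|x^2-a^2|}}.$$
The range $a\ge2x$ contributes $O(H(\langle x\rangle))$. For $a\le2x$, the numerator is $\lesssim x\langle x\rangle^{p-2}(a/x)^{p_*-1}$. So this range contributes $\lesssim\langle x\rangle^{p-1}\lesssim H(\langle x\rangle)$. ∎

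The identities $V'/2-G=h\sigma$ and $(q\sigma)'=\dot h\sigma$ extend to $D_3\setminus[-1,1]$ by analytic continuation.

## 4. A uniform local law

Let $(x_i)$ have density proportional to the integrand of (2), with $V=V_s$. Put
$$L=\sum_i\delta_{x_i}-N\mu\quad(\tau=1),\qquad L=\sum_i(\delta_{x_i}+\delta_{-x_i})-N\mu\quad(\tau=2),$$
and $W(z)=\int dL(x)/(z-x)$. Since $L$ has mass zero, $W=O(z^{-2})$ at infinity.

Let $\Omega=\{\max_i|x_i|\le2\}$, and let $\pi_i$ be the conditional density of $x_i$ given the other particles.

**Proposition 4.** Uniformly in $s\in(0,\infty)$, we have $\mathbb P(\Omega^c)\lesssim e^{-cN}$ and $\pi_i(\pm2)\lesssim e^{-cN}$. Moreover,
$$\mathbb E\big[|W(z)|^4\,\big|\,\Omega\big]^{1/4}\lesssim\frac{\log(2+|z|/r)}{|z|}\qquad(z\in\Gamma_1\cup\Gamma_2).\tag{8}$$

*Proof.* **Step 0: the microscopic scale.** Let $\delta=1/(NH(\bar s+r))$ and $w(z)=1+|z|/\delta$. Then $r\le\delta\le1/N$, and $\delta\lesssim\bar s+r$ by (4). Hence $N\delta H(\bar s+\delta)\asymp1$.

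By (3) and Lemma 3, both $N\rho$ and $N|G|$ are $\lesssim\delta^{-1}\big(1+(\delta/|z|)^{1-\gamma}\big)$. Since $g$ is continuous and $|\nabla g|=|G|$ off $[-1,1]$, it follows that
$$N|g(z)-g(z')|\lesssim1\quad\text{if }|z-z'|\le\delta,\qquad\text{and}\qquad N\mu(w^{-2})\lesssim1.\tag{9}$$

Also $N\mu([-a,a])\gtrsim(a/\delta)^\gamma$ for $\delta\le a\le\frac12$. So for each fixed $M>0$, the restriction $\nu_M$ of $N\mu$ to a suitable interval $[-a,a]$ with $a=O_M(\delta)$ has mass $M$. By the density bound, its potential is continuous and
$$U_M(z):=\int\log\frac{|z-x|}\delta\,d\nu_M(x)=M\log w(z)+O_M(1).$$

We will use the following consequence of the Schwarz lemma.

**(S)** If $Q$ is a polynomial, $K\ge1$, and $|Q|\le K|Q(x_0)|$ on $\{|z-x_0|\le\delta\}$, then $|Q|\ge\frac12|Q(x_0)|$ on $\{|z-x_0|\le\delta/(4K)\}$.

**Step 1: a polynomial inequality.** For a nonzero polynomial $Q$ of degree at most $N$, put $\varphi_Q=\log|Q|-Ng$. We claim that
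$$w(z)^{-2}e^{\beta\varphi_Q(z)}\lesssim\int_{-1}^1w(y)^{-2}\,|y/\delta|^b\,e^{\beta\varphi_Q(y)}\,\frac{dy}\delta\qquad(z\in\mathbb C).\tag{10}$$

The function $\varphi_Q-U_{2/\beta}$ is subharmonic off $[-1,1]$ and tends to $-\infty$ at infinity. It therefore attains its maximum at some $x_0\in[-1,1]$. Thus the left side of (10) is at most a constant times its value at $x_0$.

By (9), $|Q|\lesssim|Q(x_0)|$ within distance $\delta$ of $x_0$. By (S) and (9), $\varphi_Q\ge\varphi_Q(x_0)-C$ within distance $c\delta$. Integrating over this part of $[-1,1]$ proves (10).

Now set
$$P(z)=\prod_j\big((z/\delta)^\tau-(x_j/\delta)^\tau\big),$$
and let $P_i$ be the same product without its $i$-th factor. Write $\varphi=\varphi_P$ and $\varphi_i=\varphi_{P_i}$. Then
$$\pi_i(y)\propto|y/\delta|^be^{\beta\varphi_i(y)-\beta N\zeta(y)}.$$
By (10),
$$\pi_i(y)\lesssim\delta^{-1}w(y)^{2+b}e^{-\beta N\zeta(y)}.$$
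Together with (7) and $\delta\ge N^{-C}$, this proves the first two assertions.

**Step 2: resampling one particle.** Put $\Theta=\mathbb E\sum_iw(x_i)^{-2}$ and
$$Y=\sum_i\frac{\int w(y)^{-2}\pi_i(y)\,dy}{\delta\,w(x_i)^2\,\pi_i(x_i)},\qquad\xi=\log(e+Y).$$
Integrating the $i$-th term first in $x_i$, and using $\int w^{-2}=2\delta$, gives $\mathbb EY=2\Theta$.

Apply (10) to each term of $Y$, and recall that $\zeta\ge0$, with equality on $[-1,1]$. With $M=(2+b)/\beta$ we obtain
$$\varphi_i(z)\le\varphi_i(x_i)+C\xi+M\log w(z)+M\log w(x_i)\tag{11}$$
for all $i$ and all $z\in\mathbb C$.

**Step 3: a two-sided bound on $\varphi$.** Let
$$\varphi^*=\sup_z\big(\varphi(z)-(M+2)\log w(z)\big),$$
which is finite. Since $\varphi(z)\le\varphi_i(z)+2\log w(z)+2\log w(x_i)$, (11) yields
$$\varphi_i(x_i)\ge\varphi^*-C\xi-(M+2)\log w(x_i).$$

By (9) and (11), statement (S) applies to $P_i$ at $x_i$ with $K_i=e^{C\xi}w(x_i)^{2M}$. Let $\mathcal U$ be the union of the open discs of radius $\delta/(4K_i)$ about the points $x_i$, and also about the points $-x_i$ if $\tau=2$.

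A point $z\in\partial\mathcal U$ lies on the boundary of one of these discs and inside none of them. By symmetry we may assume that the disc is centred at $x_i$. Then $|P_i(z)|\ge\frac12|P_i(x_i)|$, and the $i$-th factor of $P(z)$ has modulus at least $(4K_i)^{-2}$. Thus, with $M'=5M+2$,
$$\varphi(z)\ge\varphi^*-C\xi-M'\log w(z)\qquad(z\in\partial\mathcal U).$$

All zeros of $P$ lie in $\mathcal U$, and $\nu_{M'}\le N\mu$. So $\varphi+U_{M'}$ is superharmonic outside $\overline{\mathcal U}$. It tends to $+\infty$ at infinity. The minimum principle and the definition of $\varphi^*$ now give
$$|\varphi(z)-\varphi^*|\lesssim\xi+\log w(z)\qquad(z\notin\mathcal U).\tag{12}$$

**Step 4: closing the estimate.** Off the support of $L$, the function $\varphi$ is harmonic and $|\nabla\varphi|=|W|$. The gradient estimate on the disc $|z-i\delta|\le\delta/2$, together with (12), gives $|W(i\delta)|\lesssim\xi/\delta$. Since
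$$-\delta\operatorname{Im}W(i\delta)=\int\frac{\delta^2}{\delta^2+x^2}\,dL(x),$$
(9) implies
$$\sum_iw(x_i)^{-2}\lesssim\xi,\qquad|L|(w^{-2})\lesssim\xi .$$
By Jensen's inequality, $\Theta\lesssim\mathbb E\xi\le\log(e+2\Theta)$. As $\Theta$ is finite, it follows that $\Theta\lesssim1$. Therefore $\mathbb Ee^\xi\lesssim1$.

Finally, assume $\Omega$ holds and let $z\in\Gamma_1\cup\Gamma_2$. Then $\operatorname{dist}(z,[-2,2])\gtrsim|z|$. If this distance is at least $\delta$, then (12) and the gradient estimate give
$$|W(z)|\lesssim(\xi+\log w(z))/|z|.$$
Otherwise $|z|\lesssim\delta$, and the same bound follows from
$$|W(z)-W(i\delta)|\lesssim\int\frac{\delta\,d|L|(x)}{(|z|+|x|)(\delta+|x|)}\lesssim\frac{|L|(w^{-2})}{|z|}.$$
Since $\delta\ge r$, this proves (8). ∎

From now on, expectations and norms $\|\cdot\|_j$ refer to the law conditioned on $\Omega$. Let $Z_s$ be the integral (2) for $V_s$, restricted to $[-2,2]^n$. Then $Z_s=(1+O(e^{-cN}))Z[V_s]$. By dominated convergence this also holds at $s=0$ and $s=\infty$.

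## 5. Loop equations

We write $\oint$ for $(2\pi i)^{-1}$ times a positively oriented contour integral.

Let $\psi$ be holomorphic near $D_1$, and odd if $\tau=2$. Let $\Delta\psi(x,y)=\frac{\psi(x)-\psi(y)}{x-y}$, extended by $\psi'$ on the diagonal. Define
$$\mathcal B\psi=\kappa\psi'+\alpha\frac\psi x,\qquad\Xi\psi=\frac{V'\psi}2-\int\Delta\psi(\cdot,y)\,d\mu(y),$$
and
$$R(\psi)=\tfrac12(L\otimes L)(\Delta\psi)+L(\mathcal B\psi)=\oint_{\Gamma_1}\Big(\tfrac12\psi W^2+(\mathcal B\psi)W\Big).\tag{13}$$

If $\mathcal D$ denotes the integrand of (2) and $X=N\mu+L$, then
$$\frac1{\mathcal D}\sum_i\partial_i\big(\psi(x_i)\mathcal D\big)=\frac\beta\tau\Big(\tfrac12(X\otimes X)(\Delta\psi)+X(\mathcal B\psi)-\tfrac N2X(V'\psi)\Big).$$
For $\tau=2$ this uses
$$\frac{2x\psi(x)-2y\psi(y)}{x^2-y^2}=\Delta\psi(x,y)+\Delta\psi(x,-y).$$

Since $\zeta'=0$ on $(-1,1)$, we have $(\mu\otimes\mu)(\Delta\psi)=\mu(V'\psi)$. Let $F=L(f)+\text{const}$, with $f$ smooth on $[-2,2]$. Integration by parts on $[-2,2]^n$ gives
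$$\mathbb E\Big[F\Big(L(\Xi\psi)-\mu(\mathcal B\psi)-\frac{R(\psi)}N\Big)\Big]=\frac\tau\beta\Big(\mu(\psi f')+\frac{\mathbb EL(\psi f')}N\Big)+O\big(e^{-cN}\|F\|_\infty\max|\psi(\pm2)|\big).\tag{14}$$
The last term bounds the boundary terms, by Proposition 4.

By (6), $\Xi\psi(z)=\psi h\sigma(z)+\int\psi(y)\,d\mu(y)/(z-y)$ off $[-1,1]$. The second summand is holomorphic outside $[-1,1]$ and bounded at infinity, so its product with $W$ has contour integral zero. The same is true of $\dot V/2-q\sigma$, which by (6) is a primitive of $\dot G=O(z^{-2})$. Therefore
$$L(\Xi\psi)=\oint_{\Gamma_1}\psi h\sigma W,\qquad\tfrac12L(\dot V)=\oint_{\Gamma_1}q\sigma W=L(\Xi\psi_*),\quad\text{where }\psi_*=\frac qh.\tag{15}$$

Put
$$\Lambda(z)=\kappa\Big(\ell'(z)+\frac z{z^2-1}\Big)-\frac\alpha z .$$
On $(-1,1)$ this equals $\kappa\rho'/\rho-\alpha/x$. Hence
$$\mu(\mathcal B\psi)=-\mu(\psi\Lambda),\qquad|x\Lambda(x)|\lesssim\frac1{1-x^2}.\tag{16}$$
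Define
$$m(z)=-\frac1{\pi\sigma(z)}\int_{-1}^1\frac{x\Lambda(x)\sqrt{1-x^2}}{z^2-x^2}\,dx,\qquad\chi(z)=\frac1{2\beta\,z^{2\tau-2}(z^2-1)^2}.$$
On $\Gamma_2$ we have $|\sigma|\asymp1$, so $|m(z)|\lesssim1/|z|$ there.

**Lemma 5.** Let $s\ge r$ and $\varepsilon_s=(r/\bar s)^{\gamma/2}$. For $z\in\Gamma_2$,
$$\mathbb EW(z)=m(z)+O(\varepsilon_s/|z|),\qquad\mathbb E[W(z)^2]=m(z)^2+\chi(z)+O(\varepsilon_s/|z|^2).$$

*Proof.* Let $\psi_z=k_z/h$, where
$$k_z(x)=\frac1{\sigma(z)(z-x)}\quad(\tau=1),\qquad k_z(x)=\frac x{\sigma(z)(z^2-x^2)}\quad(\tau=2).$$
The second kernel is the odd part of the first, and $\sigma W$ is even when $\tau=2$. In both cases, (15) and Cauchy's formula in the exterior of $\Gamma_1$ give $L(\Xi\psi_z)=W(z)$. By (16) and the oddness of $\Lambda$, we have $\mu(\mathcal B\psi_z)=m(z)$.

For $v\in\Gamma_1$, Lemma 3(a) gives
$$|\psi_z(v)|+|v|\,|\mathcal B\psi_z(v)|\lesssim\frac1{H(|v|)(|z|+|v|)}.$$
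By (4),
$$\int_{\Gamma_1}\frac{\log^2(2+|v|/r)}{N|v|^2H(|v|)}\,|dv|\lesssim\int_{c\bar s}^\infty\log^2\Big(2+\frac xr\Big)\Big(\frac rx\Big)^\gamma\frac{dx}x\lesssim\varepsilon_s .$$
Let $f(x)=1/(z'-x)$ with $z'\in\{z,\bar z\}$. Then (8), (13) and $L(\psi_zf')=\oint_{\Gamma_1}\psi_zf'W$ imply
$$N^{-1}\|R(\psi_z)\|_2\lesssim\varepsilon_s/|z|,\qquad N^{-1}\|L(\psi_zf')\|_1\lesssim\varepsilon_s/|z|^2 .$$
The boundary error in (14) is negligible, since $|z|,\varepsilon_s\gtrsim N^{-C}$. Taking $F=1$ proves the first claim.

Now put $\widehat W=W-m$ and take $F=\widehat W(z')$. This gives
$$\mathbb E[\widehat W(z')\widehat W(z)]=\frac\tau{\beta\pi}\int_{-1}^1\frac{k_z(x)\sqrt{1-x^2}}{(z'-x)^2}\,dx+O\Big(\frac{\varepsilon_s\|\widehat W(z)\|_2}{|z|}+\frac{\varepsilon_s}{|z|^2}\Big).$$
The integral is $O(|z|^{-2})$. The choice $z'=\bar z$ therefore shows that $\|\widehat W(z)\|_2\lesssim1/|z|$.

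For $z'=z$, use partial fractions and
$$\frac1\pi\int_{-1}^1\frac{\sqrt{1-x^2}}{z-x}\,dx=z-\sigma(z).\tag{17}$$
The main term becomes $\frac1{2\beta}\sigma^{-4}$ if $\tau=1$, and $\frac1{2\beta}(\sigma^{-4}-z^{-2}\sigma^{-2})$ if $\tau=2$. In both cases it equals $\chi(z)$. The second claim follows. ∎

For an even function $f$ on $[-1,1]$, write
$$f(\cos\theta)=[f]_0+\sum_{j\ge1}[f]_j\cos2j\theta,\qquad\langle f,\tilde f\rangle=\sum_{j\ge1}j[f]_j[\tilde f]_j .$$
Define
$$\mathcal F(s)=\frac{\kappa^2}2\langle\ell_s,\ell_s\rangle+\kappa(\kappa-\alpha)[\ell_s]_0-c_1\ell_s(1)-c_0\ell_s(0).$$
Since $\ell_s\to0$ in $C^1[-1,1]$ as $s\to\infty$, we have $\mathcal F(\infty)=0$.

**Proposition 6.** For $s\ge r$,
$$\mathbb ER(\psi_*)=-\dot{\mathcal F}(s)+O(\varepsilon_s\vartheta(s)).$$

*Proof.* Move the contour in (13) to $\Gamma_2$ and apply Lemma 5. For $s\le1$, Lemma 3, Cauchy's estimate and (3) bound the resulting error by a constant times
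$$\varepsilon_s\int_{\Gamma_2}\Big(\frac{|\psi_*|}{|z|^2}+\frac{|\mathcal B\psi_*|}{|z|}\Big)|dz|\lesssim\varepsilon_s\int_{cs}^\infty\frac{s^2x^{p_*-4}}{H(x)}\,dx\lesssim\varepsilon_s\vartheta(s).$$
For $s\ge1$ the error is $O(\varepsilon_ss^{-2})$.

The main term can be written as
$$\oint(\psi_*\Lambda+\mathcal B\psi_*)\,m+\frac12\oint\psi_*\big((m-\Lambda)^2-\Lambda^2+\chi\big).\tag{18}$$
The last identity in (6) says that
$$\psi_*'+\psi_*\Big(\ell'+\frac z{z^2-1}\Big)=\dot\ell .$$
Thus $\psi_*\Lambda+\mathcal B\psi_*=\kappa\dot\ell$. Since $\psi_*$ vanishes at $0$ and $\pm1$, we also get $\psi_*'(0)=\dot\ell(0)$ and $\psi_*'(\pm1)=\frac23\dot\ell(1)$.

Evaluating the elementary integrals in the definition of $m$ gives
$$m=\frac{\kappa z}{z^2-1}-\frac\alpha z+\frac{\alpha-\kappa}\sigma+\kappa m_1,\qquad m_1(z)=-\frac1{\pi\sigma(z)}\int_{-1}^1\frac{\ell'(x)\sqrt{1-x^2}}{z-x}\,dx .$$
The Chebyshev polynomial $T_{2j}$ satisfies
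$$\oint\frac{T_{2j}(z)\,dz}{\sigma(z)(z-\cos\theta)}=\frac{\sin2j\theta}{\sin\theta}.$$
An integration by parts in $\theta$ then gives $\oint T_{2j}m_1=-j[\ell]_j$. The Chebyshev series of $\dot\ell$ converges in a complex neighbourhood of $[-1,1]$. So the first integral in (18) equals
$$\kappa\Big(\kappa\dot\ell(1)-\alpha\dot\ell(0)+(\alpha-\kappa)[\dot\ell]_0-\kappa\langle\ell,\dot\ell\rangle\Big).$$

Next, write $\ell'(x)=\ell'(z)+(\ell'(x)-\ell'(z))$ in $m_1$ and use (17). This shows that $\sigma\cdot(m-\Lambda)$ is holomorphic on $D_2$. As $\psi_*(\pm1)=0$, the function $\psi_*(m-\Lambda)^2$ is holomorphic there too.

The second term of (18) is therefore the sum of the residues of $\frac12\psi_*(\chi-\Lambda^2)$ at $\pm1$ and $0$. This sum is
$$\Big(\frac1{8\beta}-\frac{\kappa^2}4\Big)\frac23\,\dot\ell(1)+\Big(\frac{\tau-1}{4\beta}-\frac{\alpha^2}2\Big)\dot\ell(0).$$
The two contributions add up to $-\dot{\mathcal F}$. ∎

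## 6. Proof of Theorem 2

### Integration along the family

Differentiating (2) gives
$$\mathcal E(s):=\frac\tau\beta\,s\partial_s\log Z_s+\frac{N^2}2\mu(\dot V)+N\mu(\mathcal B\psi_*)=N\mu(\mathcal B\psi_*)-\frac N2\mathbb EL(\dot V).$$
For $s\ge r$, use (15), then (14) with $F=1$, then Proposition 6. This gives
$$\mathcal E(s)=\dot{\mathcal F}(s)+O(\varepsilon_s\vartheta(s)).$$
The boundary error is absorbed because $|\psi_*(\pm2)|\lesssim\min(s^2,s^{-2})\lesssim\vartheta(s)$.

For $s\le r$, (8), (15), (16) and Lemma 3(b) give
$$\mathbb E|L(\dot V)|\lesssim\int_{cs}^\infty s^2x^{p_*-3}\log\Big(2+\frac xs\Big)dx\lesssim s^{p_*},$$
$$|\mu(\mathcal B\psi_*)|\lesssim\int_0^1\frac{s^2(s+x)^{p_*-3}}{\sqrt{1-x^2}}\,dx\lesssim s^{p_*}.$$
Hence $\int_0^r|\mathcal E(s)|\,ds/s\lesssim Nr^{p_*}=\vartheta(r)$. Altogether,
$$\int_0^\infty\mathcal E(s)\frac{ds}s=-\mathcal F(r)+O\Big(\vartheta(r)+\int_r^\infty\varepsilon_s\vartheta(s)\frac{ds}s\Big).\tag{19}$$
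The error is $O(1)$ for all $p$. For $p\ge1$ it is $o(1)$, since then $\vartheta(0+)=0$.

### The terms of order $N^2$ and $N$

Let $I(s)=\mu(V)-\mu(g)$. Since $V-2g$ is constant on $[-1,1]$, we have $\dot I=\mu(\dot V)$ and $I=\frac12\mu(V)-g(0)$. At $s=0$, the mixture representation gives $\mu(V)=1/p$ and $g(0)=-\log2-1/p$. The endpoint $s=\infty$ is the case $p=2$. Thus
$$\int_0^\infty\mu(\dot V)\frac{ds}s=\frac32\Big(\frac12-\frac1p\Big).$$

By (6), $(\rho\psi_*)'=\dot\rho$. Two integrations by parts give
$$\mu(\psi_*')=\int\dot\rho\log\rho=-s\partial_s\operatorname{Ent}(\rho),\qquad\text{where }\operatorname{Ent}(\rho)=-\int\rho\log\rho.$$
The entropy is continuous at $s=0$ and $s=\infty$ by dominated convergence, since $\rho\lesssim H(|x|)$.

Differentiating $f_p(x)=\frac p\pi x^{p-1}\int_1^{1/x}v^{p-1}(v^2-1)^{-1/2}\,dv$ gives
$$f_p=\frac{(xf_p)'}p+\frac1{\pi\sqrt{1-x^2}}.\tag{20}$$
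Multiplying by $-\log f_p$ and integrating yields $\operatorname{Ent}(f_p)=\log\pi-\frac1p-a_0$. In particular, $\operatorname{Ent}(f_2)=\log\pi-\frac12$.

Next, $\mu(\psi_*/x)$ is obtained by applying $s\partial_s$ to
$$\frac1\pi\int_{-1}^1\sqrt{1-x^2}\int_0^1\Psi(y_u(x))\,du\,dx .$$
This quantity equals $1/p$ at $s=0$ and $1/2$ at $s=\infty$. Therefore
$$\int_0^\infty\mu(\mathcal B\psi_*)\frac{ds}s=(\kappa+\alpha)\Big(\frac12-\frac1p\Big)-\kappa a_0 .$$

Substituting these integrals in (19) gives the formula of Theorem 2, with $E_n=\mathcal F(r)+o(1)$ for $p\ge1$ and $E_n=\mathcal F(r)+O(1)$ for $p<1$. It remains to evaluate $\mathcal F(r)$.

### Evaluation of $\mathcal F(r)$

For every $p$, as $r\to0$,
$$\ell_r(1)=\log\Phi_r'(1)\to\log(p/2),\qquad[\ell_r]_j\to a_j .$$
The second limit follows by dominated convergence, since $|\ell_r(x)|\lesssim1+\log H(|x|)$.

For smooth even $f$ we have
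$$\langle f,f\rangle\le\int_0^1xf'(x)^2\,dx.\tag{21}$$
Indeed, by the Joukowski map, $2\pi\langle f,f\rangle$ is the Dirichlet integral of the bounded harmonic extension of $f$ to $\mathbb C\setminus[-1,1]$. This is at most the Dirichlet integral of the extension $f(\min(|z|,1))$.

**The case $p\ge1$.** By Lemma 3(c) and dominated convergence, $\int_0^1x(\ell_r'-\ell_0')^2\,dx\to0$. By (21), the family $\ell_r$ is Cauchy for $\langle\cdot,\cdot\rangle$ as $r\to0$. Hence
$$\langle\ell_r,\ell_r\rangle\to\sum_jja_j^2<\infty .$$
If $p>1$, then
$$h_r(0)\to p\int_0^1u^{p-2}\,du=\frac p{p-1}.$$
If $p=1$, then
$$h_r(0)=\sqrt{1+r^2}\int_0^1\frac{u^2+2r^2}{(u^2+r^2)^{3/2}}\,du=\log\frac1r+O(1)=(1+o(1))\log n .$$
Since $\ell_r(0)=\log(h_r(0)/2)$, this proves the first two lines of (1).

**The case $p<1$.** Now $h_r(x)\asymp(|x|+r)^{p-1}$. Put
$$\omega(x)=\tfrac12\log(x^2+r^2),\qquad f=\ell_r+(1-p)\omega .$$
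Then $f$ is bounded uniformly in $r$. In particular,
$$\ell_r(0)=(1-p)\log(1/r)+O(1).$$

By (20), $x\ell_0'(x)=p-1+O(x^{1-p})$ on $(0,1]$. Lemma 3(a),(b) and Cauchy's estimate give $|x\dot\ell_s'(x)|\lesssim s^2/x^2$. Integrating over $s\le r$ gives $|x(\ell_r-\ell_0)'(x)|\lesssim r^2/x^2$. Thus
$$|xf'(x)|\lesssim x^{1-p}+r^2/x^2\qquad(r\le x\le1).$$
For $x\le r$, Lemma 3(c) gives $|xf'(x)|\lesssim x^2/r^2$. By (21), $\langle f,f\rangle=O(1)$.

Choose $t\in(0,1)$ with $(1-t)^2=4tr^2$. Then $\omega(\cos\theta)=\text{const}+\log|1+te^{2i\theta}|$, so $[\omega]_j=-(-t)^j/j$ for $j\ge1$. It follows that
$$\langle\omega,\omega\rangle=-\log(1-t^2)=\log(1/r)+O(1).$$
Moreover, $\langle\omega,f\rangle=-\sum_{j\ge1}(-t)^j[f]_j$ equals $[f]_0$ minus a Poisson average of $f$, so it is $O(1)$. Hence
$$\langle\ell_r,\ell_r\rangle=(1-p)^2\log(1/r)+O(1).$$
Since $\log(1/r)=\frac1p\log n+O(1)$, the last line of (1) follows. This completes the proof of Theorems 2 and 1. ∎
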